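\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathrm{reg}}
\newcommand{\al}{\mathrm{al}}
\newcommand{\lp}{\ell^\prime}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\nbc}{\mathrm{NBC}}
\newcommand{\SP}{\mathrm{span}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title[A short proof of Hultman's criterion]{A short proof of Hultman's criterion for inversion arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ belong to a finite reflection group. Hultman proved that the regions of the inversion arrangement of $w$ are as numerous as the elements $u\le w$ if and only if the directed and undirected Bruhat graph distances from $u$ to $w$ agree for all such $u$. We give a short proof, based on one involution on the sets without broken circuits. There are two by-products:
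\begin{itemize}
\item[(1)] The same involution yields the inequality of Hultman, Linusson, Shareshian and Sj\"ostrand and Carter's formula for absolute length. Both were inputs to the original proof.
\item[(2)] The inequality and the criterion extend to infinite Coxeter groups, once undirected distance is replaced by the rank of a linear map.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}
Take a permutation $w$ of $\{1,\ldots,n\}$, and remove from $\R^n$ every hyperplane $x_i=x_j$ with $i<j$ and $w(i)>w(j)$. These hyperplanes form the {\em inversion arrangement} $\A_w$, and what remains of $\R^n$ falls into a set $\re(w)$ of {\em regions}. Postnikov \cite{postnikov} conjectured that $\#\re(w)$ never exceeds the size of the Bruhat interval $[e,w]$, with equality exactly when $w$ avoids $4231$, $35142$, $42513$ and $351624$. Hultman, Linusson, Shareshian and Sj\"ostrand \cite{HLSS} confirmed this.

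Both numbers make sense for an element $w$ of any finite reflection group. Write $\al(u,w)$ for the directed distance from $u$ to $w$ in the Bruhat graph, and $\lp(uw^{-1})$ for the undirected one; the definitions are in Section \ref{se:prel}. The following is known:
\begin{itemize}
\item[(A)] $\#\re(w)\le\#[e,w]$.
\item[(B)] Equality holds if and only if $\al(u,w)=\lp(uw^{-1})$ for all $u\le w$.
\end{itemize}
Statement (A) was proved in \cite{HLSS} by means of an injection $\phi$ into $[e,w]$ from a family of $\#\re(w)$ sets, the NBC sets. Statement (B), in the form of a criterion for $\phi$ to be surjective, is the main theorem of Hultman \cite[Theorem 3.2]{hultman}. Woo \cite{woo} used it to classify the cases of equality in type $B$.

The only proof of (B) that we know of is the one in \cite{hultman}. It imports the injectivity of $\phi$ and a ``going-down property'' from \cite{HLSS}, and it depends on Carter's theorem on absolute length \cite{carter}. Its central step \cite[Lemma 3.1]{hultman} shows that a lexicographically maximal shortest way of deleting letters from $w$ is an NBC set. This is done by taking a minimal counterexample, optimising lexicographically a second time, and comparing the two optima case by case.

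We count preimages instead of selecting them. Lemma \ref{le:toggle} says that a certain move on subwords never changes the number of preimages under $\phi$. Starting from an element of the image, such moves lead to $w$. Under the distance condition, they lead to $w$ from every element of $[e,w]$. Since $w$ has exactly one preimage, the first fact gives injectivity and the second gives surjectivity. No lexicographic order appears, and none of the three imported results is assumed. The proof uses only two textbook properties of the Bruhat graph and the classical count of regions by NBC sets.

The move itself is not new. Multiplication by the last inversion whose root lies in a given subspace occurs in the injectivity proof of \cite{HLSS} and at the end of the proof of \cite[Lemma 3.1]{hultman}. It is also classical that broken circuit complexes are cones; see \cite{brylawski}. Our contribution is to combine the two into a bijection between fibres of $\phi$, valid for arbitrary subwords and with no hypothesis on $w$.

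Section \ref{se:prel} contains the notation and two elementary lemmas. Statements (A) and (B) are proved in Section \ref{se:main}. Section \ref{se:infinite}, which is not needed for them, treats infinite Coxeter groups.

\section{Subwords, roots and broken circuits}\label{se:prel}
Let $W$ be a finite reflection group acting on a Euclidean space $V$, with simple reflections $S$, reflections $T$ and length function $\ell$. For background, see \cite{BB, humphreys}. Each $t\in T$ has a positive root $\alpha_t$, which we take of unit length, so that $tv=v-2(v,\alpha_t)\alpha_t$. The {\em absolute length} $\lp(x)$ is the least number of reflections with product $x$.

The {\em Bruhat graph} has an edge $x\to tx$ for all $x\in W$ and $t\in T$ with $\ell(x)<\ell(tx)$. Let $\al(u,w)$ be the least length of a directed path from $u$ to $w$. The {\em Bruhat order} is defined by letting $u\le w$ when such a path exists. We need two standard facts.
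\begin{itemize}
\item[(F1)] If $x\to y$, then every word in $S$ for $y$, reduced or not, becomes a word for $x$ after the deletion of a suitable letter.
\item[(F2)] If $s\in S$, $x\to y$ and $y\ne sx$, then $sx\to sy$.
\end{itemize}
The first is the strong exchange property \cite[Theorem 1.4.3]{BB}. The second holds because $x\to tx$ if and only if $x^{-1}\alpha_t$ is positive, and $\alpha_{sts}=s\alpha_t$ for $t\neq s$; see \cite[Sections 5.6 and 5.7]{humphreys}.

Fix $w\in W$ and a reduced expression $w=s_1\cdots s_k$. For $i\in[k]=\{1,\ldots,k\}$, put $t_i=s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1$ and $\alpha_i=\alpha_{t_i}$. The {\em inversion arrangement} is $\A_w=\{\alpha_1^\perp,\ldots,\alpha_k^\perp\}$, and $\re(w)$ is the set of components of its complement. For $I=\{i_1<\cdots<i_m\}\subseteq[k]$, define
\[
t_I=t_{i_1}\cdots t_{i_m},\qquad w_I=t_Iw,\qquad V_I=\SP\{\alpha_i\mid i\in I\}.
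\]
Applying $t_{i_m},\ldots,t_{i_1}$ in turn, we see that $w_I$ is the product of the letters of $s_1\cdots s_k$ whose positions are not in $I$.

The first lemma expresses directed distance through subwords. It goes back to Dyer \cite{dyer}, at least for $u=e$.

\begin{lemma}\label{le:distance}
The interval $[e,w]$ consists of the elements $w_I$, and for $u\le w$,
\[
\al(u,w)=\min\{\#I\mid w_I=u\}.
\]
\begin{proof}
By (F1), a directed path of length $m$ from $u$ to $w$ yields a set $I$ with $\#I=m$ and $w_I=u$. It remains to show that $\al(w_I,w)\le\#I$ for all $I$. We induct on $k$, the case $k=0$ being trivial.

Let $s=s_1$, and let $x_0$ be the product of the letters with positions outside $I\cup\{1\}$. By induction, there is a path
\[
x_0\to\cdots\to x_d=sw\to x_{d+1}=w,\qquad d\le\#(I\setminus\{1\}).
\]
If $1\in I$, then $w_I=x_0$ and this path will do. Otherwise $w_I=sx_0$. Take the least $j\le d$ with $x_{j+1}=sx_j$. By (F2),
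\[
sx_0\to\cdots\to sx_j=x_{j+1}\to\cdots\to x_{d+1}
\]
is a path from $w_I$ to $w$, and its length is $d$.
\end{proof}
\end{lemma}

The second lemma is well-known linear algebra (compare \cite{carter}). For $x\in W$, let $M(x)=\{xv-v\mid v\in V\}$ and $\rk(x)=\dim M(x)$.

\begin{lemma}\label{le:moved}
If $x=r_1\cdots r_m$, where the $r_j$ are reflections with roots $\beta_j$, then $M(x)\subseteq\SP\{\beta_1,\ldots,\beta_m\}$. Equality holds if the $\beta_j$ are linearly independent.
\begin{proof}
The inclusion follows from the telescoping sum
\[
xv-v=-2\sum_{j=1}^m(r_{j+1}\cdots r_mv,\beta_j)\,\beta_j .
\]
If the $\beta_j$ are independent and $xv=v$, all coefficients vanish. Reading them for $j=m,\ldots,1$ shows that $v$ is orthogonal to every $\beta_j$. Hence $\rk(x)\ge m$.
\end{proof}
\end{lemma}

In particular, $\rk(x)\le\lp(x)$, and $\rk(uw^{-1})\le\al(u,w)$ for $u\le w$.

Call $C\subseteq[k]$ a {\em circuit} if $\{\alpha_i\mid i\in C\}$ is a minimal linearly dependent set. Then $C\setminus\{\max C\}$ is a {\em broken circuit}. A subset of $[k]$ containing no broken circuit is an {\em NBC set}, and $\nbc(w)$ is the family of these sets. The roots indexed by an NBC set are independent, so Lemma \ref{le:moved} gives
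\begin{equation}\label{eq:moved}
M(t_I)\subseteq V_I\ \text{ for all } I,\qquad M(t_J)=V_J\ \text{ for } J\in\nbc(w).
\end{equation}
By the theorems of Whitney and Rota \cite{rota} and Zaslavsky \cite{zaslavsky}, any finite arrangement of real linear hyperplanes has as many regions as NBC sets. Thus,
\begin{itemize}
\item[(F3)] $\#\re(w)=\#\nbc(w)$.
\end{itemize}

\begin{definition}[\cite{HLSS, hultman}]
The map $\phi:\nbc(w)\to[e,w]$ is given by $\phi(J)=w_J$.
\end{definition}

\section{Injectivity and surjectivity}\label{se:main}
For $u\le w$, let $N(u)=\#\phi^{-1}(u)$. By \eqref{eq:moved}, the empty set is the only NBC set $J$ with $t_J=e$. Hence $N(w)=1$.

For a nonempty set $I\subseteq[k]$, which need not be an NBC set, put
\[
n(I)=\max\{i\in[k]\mid\alpha_i\in V_I\},\qquad I^*=I\sd\{n(I)\},
\]
where $\sd$ denotes symmetric difference. Note that $V_{I^*}\subseteq V_I$.

\begin{lemma}\label{le:toggle}
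For every nonempty $I\subseteq[k]$, we have $N(w_I)=N(w_{I^*})$.
\begin{proof}
Let $F=\{i\in[k]\mid\alpha_i\in V_I\}$ and $n=n(I)=\max F$. By \eqref{eq:moved}, a preimage $J$ of $w_I$ or of $w_{I^*}$ satisfies $V_J=M(t_J)\subseteq V_I$. So both fibres consist of subsets of $F$.

No broken circuit inside $F$ contains $n$, since the index missing from the circuit would lie in $F$ and exceed $n$. Therefore $J\mapsto J\sd\{n\}$ is an involution on the NBC subsets of $F$. For any $J\subseteq F$ we have $t_{J\sd\{n\}}=t_Jt_n$, and in particular $t_{I^*}=t_It_n$. Hence the involution interchanges the two fibres.
\end{proof}
\end{lemma}

Statement (A) is the first consequence.

\begin{corollary}[\cite{HLSS}]\label{co:injective}
The map $\phi$ is injective. Hence $\#\re(w)\le\#[e,w]$.
\begin{proof}
If $I$ is a nonempty NBC set, then $n(I)\in I$, for otherwise $I\cup\{n(I)\}$ would contain a circuit and $I$ a broken circuit. Thus $I^*$ is a smaller NBC set. By Lemma \ref{le:toggle} and induction, $N(w_I)=N(w)=1$. The inequality follows from (F3).
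\end{proof}
\end{corollary}

For the longest element $w_0$, this gives Carter's formula, which we therefore need not assume. (NBC sets of the full reflection arrangement were related to group elements already by Barcelo and Goupil \cite{BG}.)

\begin{corollary}[Carter \cite{carter}]\label{co:carter}
For all $x\in W$, we have $\lp(x)=\rk(x)$.
\begin{proof}
Take $w=w_0$. Then $\A_w$ contains all reflecting hyperplanes and has $\#W$ regions. By (F3), the injection $\phi$ maps onto $W$, so $x=t_J$ for some NBC set $J$. Now $\lp(x)\le\#J=\rk(x)\le\lp(x)$.
\end{proof}
\end{corollary}

A second application of Lemma \ref{le:toggle} proves (B).

\begin{theorem}[Hultman \cite{hultman}]\label{th:main}
Let $W$ be a finite reflection group and $w\in W$. For any choice of reduced expression, the following are equivalent:
\begin{itemize}
\item[(i)] $\#\re(w)=\#[e,w]$.
\item[(ii)] The map $\phi$ is surjective, and thus a bijection.
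\item[(iii)] $\al(u,w)=\lp(uw^{-1})$ for all $u\le w$.
\end{itemize}
\begin{proof}
By (F3) and Corollary \ref{co:injective}, (i) and (ii) are equivalent. By Corollary \ref{co:carter}, condition (iii) says that
\begin{equation}\label{eq:rank}
\al(u,w)=\rk(uw^{-1})\quad\text{for all }u\le w.
\end{equation}

Assume (ii). Every $u\le w$ equals $w_J$ for an NBC set $J$. Lemmas \ref{le:distance} and \ref{le:moved} then give $\al(u,w)\le\#J=\rk(uw^{-1})\le\al(u,w)$, which is \eqref{eq:rank}.

Assume \eqref{eq:rank}. We show that $N(u)=1$ by induction on $m=\al(u,w)$, the case $m=0$ being known. For $m>0$, use Lemma \ref{le:distance} to write $u=w_I$ with $\#I=m$. Since $w_{I^*}\le w$, \eqref{eq:rank} and \eqref{eq:moved} give
\[
\al(w_{I^*},w)=\rk(t_{I^*})\le\dim V_I\le m.
\]
Moreover, $\det t_{I^*}=(-1)^{m+1}$, so no path from $w_{I^*}$ to $w$ has length $m$. Hence $\al(w_{I^*},w)<m$, and $N(u)=N(w_{I^*})=1$ by Lemma \ref{le:toggle} and induction.
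\end{proof}
\end{theorem}

To see the last step at work, let $w=aba$ in the symmetric group generated by $a=(1\,2)$ and $b=(2\,3)$. The only broken circuit is $I=\{1,2\}$, and $w_I=a$. Here $I^*=\{1,2,3\}$, so $w_{I^*}=e$, which is one step closer to $w$. The preimage $\{2\}$ of $e$ is carried by the involution to the preimage $\{2,3\}$ of $a$.

\section{Infinite Coxeter groups}\label{se:infinite}
Finiteness of $W$ was used above only for Corollary \ref{co:carter}. Let now $(W,S)$ be any Coxeter system with $S$ finite, and let $E$ be its standard geometric representation, with bilinear form $B$ \cite[Section 5.3]{humphreys}. Since $B$ may be degenerate, we pass to $V=E\oplus E^*$ with the nondegenerate symmetric form
\[
(a+f,\,b+g)=B(a,b)+f(b)+g(a),\qquad a,b\in E,\quad f,g\in E^*.
\]
Let $s\in S$ act by $v\mapsto v-2(v,\alpha_s)\alpha_s$. If $ss'$ has finite order $m>1$, then $\alpha_s$ and $\alpha_{s'}$ span a positive definite plane. The product $ss'$ rotates this plane through $2\pi/m$ and fixes its orthogonal complement. We therefore get an action of $W$ on $V$ which preserves the form and extends the action on $E$. Define $\A_w$, $\rk$ and $\phi$ as before. The arrangement $\A_w$ is the pullback of the usual one in $E^*$ under a linear surjection, so the number of regions is the usual one.

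\begin{theorem}\label{th:infinite}
For every $w\in W$, the map $\phi$ is injective and $\#\re(w)\le\#[e,w]$. Equality holds if and only if $\al(u,w)=\rk(uw^{-1})$ for all $u\le w$.
\begin{proof}
Facts (F1)--(F3) hold for all Coxeter groups, and Lemma \ref{le:moved} requires only a nondegenerate form. The proofs of Lemmas \ref{le:distance} and \ref{le:toggle}, of Corollary \ref{co:injective}, and of the equivalence of (i), (ii) and \eqref{eq:rank} thus apply unchanged.
\end{proof}
\end{theorem}

\begin{remark}
{\em One cannot replace $\rk$ by $\lp$ here. Let $W$ be generated by involutions $a,b,c$ with no further relations, and let $w=abcab$. Dyer \cite{dyer} proved that $\lp(x)$ is the least number of letters whose deletion from a reduced expression for $x$ leaves a word for $e$. As $cbacba$ has no subword of the form $xxyy$ or $xyyx$, we get $\lp(cw^{-1})=\al(c,w)=4$. Every other $u\le w$ has $\al(u,w)\le3$ by Lemma \ref{le:distance}, because $e=aa$, $a=abb$ and $b=aab$ are subwords of $w$. For these $u$, too, the two distances agree, since they have the same parity and are equal whenever $\lp(uw^{-1})\le1$. So condition (iii) of Theorem \ref{th:main} holds. However, $\rk(cw^{-1})\le\dim E=3$, and Theorem \ref{th:infinite} gives $\#\re(w)<\#[e,w]$.}
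\end{remark}

\end{document}
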